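\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremalph}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rmax}{\mathbb{R}_{\max}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{An asymptotically sharp upper bound theorem for tropical polyhedra of dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Allamigeon, Gaubert and Katz proved that the number of extreme points of a tropical polyhedron obeys McMullen's bound, and that this bound is attained up to dimension three. We determine the correct asymptotic bound in dimension four. A tropical polyhedron defined by $p$ inequalities has at most $(6/13+o(1))p^2$ extreme points, which is $12/13$ of McMullen's bound, and this constant is optimal. The proof reduces the problem to Tur\'an's theorem, and the extremal examples come from an explicit configuration of thirteen half-spaces. We also show that in every fixed dimension $n\geq 4$, even or odd, McMullen's bound is too large by a constant factor as $p$ tends to infinity, and that this factor is at most $2^{\floor{n/2}-1}$.
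\end{abstract}
\maketitle

\section{Introduction}

By the upper bound theorem of McMullen~\cite{mcmullen}, a polytope of dimension $n$ with $q$ facets has at most $U(q,n)$ vertices, where
\[
U(q,2m):=\binom{q-m}{m}+\binom{q-m-1}{m-1}\enspace,\qquad
U(q,2m+1):=2\binom{q-m-1}{m}\enspace .
\]
This paper deals with the corresponding problem over the max-plus semiring $\rmax:=\R\cup\{-\infty\}$. A \emph{tropical half-space} of $\rmax^d$ is the solution set of an inequality $\max_j(a_j+x_j)\leq\max_j(b_j+x_j)$. An intersection $\sC$ of such half-spaces is a \emph{tropical cone}: it is closed under the entrywise maximum $\oplus$ and under the addition of a constant to all entries. A vector is \emph{non-zero} if it has a finite entry. A non-zero $x\in\sC$ is \emph{extreme} if it cannot be written as $w\oplus w'$ with $w,w'\in\sC\setminus\{x\}$, and its translates by constants then form an \emph{extreme ray}. See~\cite{DS,GK,BSS} for background.

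Let $N(p,d)$ be the largest number of extreme rays of an intersection of $p$ tropical half-spaces of $\rmax^d$. Cones of $\rmax^d$ are the homogeneous form of tropical polyhedra of dimension $d-1$. Our starting point is the following result of Allamigeon, Gaubert and Katz.

\begin{theoremalph}[\cite{AGK}]
For all $p$ and $d$, we have $N(p,d)\leq U(p+d,d-1)$.
\end{theoremalph}

They also showed that equality holds for $d\leq 4$, and that the two sides are asymptotically equivalent when $p$ is fixed and $d\to\infty$. When $d\geq 5$ is fixed and $p\to\infty$, their examples, the polars of signed cyclic cones, have only $O(p)$ extreme rays, and the bound was expected not to be tight~\cite{AGG}. Joswig and Loho~\cite{JL} later observed, using a construction of Kaplan, Rubin, Sharir and Verbin~\cite{KRSV}, that its order of magnitude $p^{\floor{(d-1)/2}}$ is correct. This order is reached by monomial cones, in which the left-hand sides of all inequalities involve one and the same variable. These cones correspond to monomial ideals in $d-1$ variables, whose upper bound problem was posed by Bayer, Peeva and Sturmfels~\cite{BPS}. For four variables, Agnarsson, Felsner and Trotter~\cite{AFT} found the leading term $3p^2/8$. In the first open case, these results give
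\[
\big(\tfrac38-o(1)\big)p^2\leq N(p,5)\leq U(p+5,4)=\tfrac12(p+5)(p+2)\enspace .
\]
Our main result shows that neither constant is the right one.

\begin{theorem}\label{th-five}
We have
\[
\tfrac{6}{13}\,p^2-O(p)\leq N(p,5)\leq \tfrac{6}{13}\,p^2+O(p^{2-1/61})\enspace .
\]
In particular, $N(p,5)/U(p+5,4)$ tends to $12/13$ as $p\to\infty$.
\end{theorem}

The upper bound is proved in Section~\ref{sec-upper}. Up to a negligible error, the number of extreme rays is bounded by the number of edges of a graph on the set of half-spaces, and we show that this graph has no clique of size $14$. Reducing such a problem to Tur\'an's theorem by a Ramsey type argument is the strategy used in~\cite{AFT} for the monomial case, where the critical clique has size $4$. Our analysis of cliques uses intersecting families of sets of coordinates, which also occur in the work of Ho\c{s}ten and Morris~\cite{HM} on the order dimension of complete graphs. The lower bound is proved in Section~\ref{sec-thirteen}, by exhibiting thirteen half-spaces each of which can be replaced by many nearby copies.

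Section~\ref{sec-estimates} applies the same tools in arbitrary dimension.

\begin{theorem}\label{th-all}
Let $d\geq 5$ and $m:=\floor{(d-1)/2}$. There is a constant $\varepsilon_d>0$ such that
\[
2^{1-m}\leq\liminf_{p\to\infty}\frac{N(p,d)}{U(p+d,d-1)}
\leq\limsup_{p\to\infty}\frac{N(p,d)}{U(p+d,d-1)}\leq 1-\varepsilon_d\enspace .
\]
\end{theorem}

Thus, for fixed $d$, the bound of~\cite{AGK} is asymptotically tight exactly when $d\leq 4$. For comparison with the lower estimate, the usual product of $m$ planar staircases gives the ratio $m!/m^m$, which is roughly $0.37^m$, and products of the example of~\cite{AFT} give roughly $0.45^m$. We do not determine the asymptotic constant for $d\geq 6$.

\section{Lifting half-spaces in general position}\label{sec-lift}

The coordinates of $\rmax^d$ are indexed by $0,\dots,d-1$ and called \emph{columns}. A \emph{row} is a vector $A\in\R^d$ together with a partition of the columns into \emph{positive} and \emph{negative} ones. For a non-zero $x\in\rmax^d$, we set $A(x):=\max_j(A_j+x_j)$, and we denote by $\arg(A,x)$ the set of columns attaining this maximum. We say that $x$ \emph{satisfies} $A$ if $\arg(A,x)$ contains a positive column, and that $x$ \emph{saturates} $A$ if $\arg(A,x)$ contains columns of both signs. The vectors satisfying $A$ are the non-zero vectors of a tropical half-space.

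A system of $p$ rows is \emph{in general position} if, in every square submatrix $(M_{ij})$ of the $p\times d$ matrix that they form, $\sum_i M_{i\sigma(i)}$ is maximized by a unique permutation $\sigma$. It is proved in~\cite{AGK} that $N(p,d)$ is attained by a cone defined by $p$ rows in general position. For the upper bounds we fix such a system, and we denote its cone by $\sC$.

We record three elementary facts. First, for any rows $A,B$,
\begin{equation}\label{e-exchange}
j\in\arg(A,x)\text{ and }k\in\arg(B,x)\implies (A-B)_j\geq (A-B)_k\enspace ,
\end{equation}
and, by general position, the entries of $A-B$ are pairwise distinct when $A\neq B$. Second, $\arg(A,\bigoplus_i x^i)$ is the union of the sets $\arg(A,x^i)$ over the indices $i$ maximizing $A(x^i)$. Third, the bipartite graph $G(x)$ joining every row $A$ to the columns of $\arg(A,x)$ is a forest. Indeed, the two perfect matchings of a cycle would both be optimal in the corresponding square submatrix.

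Let $\K$ be the real closed field of Hahn series, with real coefficients and real exponents, in an infinitely large parameter $t$. Let $\val$ denote the leading exponent, with $\val 0=-\infty$ and $t^{-\infty}=0$. By Tarski's principle, the usual facts on the faces of polytopes hold over $\K$. With a row $A$ we associate the linear form $\ell_A(y):=\sum_j\pm t^{A_j}y_j$, whose signs are those of $A$, and we consider the polytope
\[
P:=\Big\{y\in\K^d \;\Big|\; y\geq 0,\ \sum_j y_j=1,\ \ell_A(y)\geq 0\text{ for every row }A\Big\}\enspace .
\]
For a set $S$ of rows, let $F_S$ be the face of $P$ on which $\ell_A$ vanishes for all $A\in S$, and let $Q_S$ be the set of non-zero vectors of $\sC$ saturating all rows of $S$. We write $F_{AB}$ and $Q_{AB}$ when $S=\{A,B\}$.

Such lifts go back to Develin and Yu~\cite{DY}. The next lemma is essentially contained in~\cite{ABGJ,AGG}. We prove it in the form that we need.

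\begin{lemma}\label{lem-lift}
The following statements hold.
\begin{enumerate}[(i)]
\item The set $Q_S$ consists of the translates by constants of the vectors $\val y$ with $y\in F_S$.
\item The polytope $P$ is either empty or simple of dimension $d-1$, and every non-empty face $F_S$ has codimension $|S|$.
\item Let $y$ be a vertex of $P$ with support $J$, and let $x:=\val y$. If $\ell_A(y)>0$, then $\arg(A,x)$ is a single column. If $\ell_A(y)=0$, then $\arg(A,x)$ consists of one negative column, the \emph{tail} of $A$ at $y$, and one positive column, its \emph{head}. The arcs from tails to heads form a spanning tree of $J$.
\item Every extreme ray of $\sC$ contains the valuation of a vertex of $P$ whose heads are pairwise distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x\in Q_S$, let $M$ be the real matrix whose entry $(A,j)$, for $A\in S$, is the sign of $j$ in $A$ if $j\in\arg(A,x)$, and is $0$ otherwise. The rows of $S$ have degree at least two in the forest $G(x)$. So, for any non-empty subset of $S$, some column is adjacent to exactly one of its members. Hence the rows of $M$ are linearly independent.

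(i) Inspecting leading terms shows that $\val F_S\subset Q_S$. Conversely, let $x\in Q_S$. There are positive reals $\gamma_j$ such that $\sum_{j\in\arg(A,x)}\pm\gamma_j$ is zero for $A\in S$ and positive for $A\notin S$. To find them, explore each tree of $G(x)$ starting from a column: when a row is reached, only one of its columns has received a value, and the other values can be chosen to meet its condition. Now put $y_j=g_jt^{x_j}$. The equations $t^{-A(x)}\ell_A(y)=0$, $A\in S$, form a linear system in $g$ whose matrix is infinitesimally close to $M$. Since $M$ has full row rank, this system has a solution $g$ infinitesimally close to $\gamma$. After normalization, the corresponding vector $y$ lies in $F_S$.

(ii) Let $y\in P$ have support $J$, let $S$ be the set of rows with $\ell_A(y)=0$, and take $x=\val y$. The independence of the rows of $M$ shows that the forms $\ell_A$, $A\in S$, restricted to the coordinates in $J$, are independent. So the constraints active at any point of $P$ are linearly independent.

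(iii) At a vertex we have $|S|=|J|-1$. Since $G(x)$ is a forest whose edges only meet columns of $J$, we also have $\sum_A(|\arg(A,x)|-1)\leq |J|-1$. Every row of $S$ contributes at least $1$ to this sum, and the statement follows.

(iv) By (i), the valuations of the vertices generate $\sC$, so every extreme ray contains one of them, say $x$. If two heads coincide, then two distinct columns of $J$ are not heads. By (iii), slightly decreasing $x$ in either of these columns gives a vector of $\sC$. The maximum of these two vectors is $x$, so $x$ is not extreme.
\end{proof}

The following lemma is our way of producing vertices with a repeated head.

\begin{lemma}\label{lem-corner}
Let $A,B$ be distinct rows not in $S$, and let $r$ be a column which is positive for both. Assume that there are vectors $x\in Q_{S\cup\{A\}}$, $x'\in Q_{S\cup\{B\}}$ and $x''\in Q_S$ such that
\[
r\in\arg(B,x)\enspace,\qquad r\in\arg(A,x')\enspace,\qquad r\in\arg(A,x'')\cap\arg(B,x'')\enspace .
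\]
Then $F_{S\cup\{A,B\}}$ has a vertex at which $r$ is the head of both $A$ and $B$.
\end{lemma}

\begin{proof}
Translate the three vectors so that $A(x)=A_r$, $B(x')=B_r$ and $x''_r=0$. Then $x_r\leq 0$, so $B(x)=B_r+x_r\leq B_r$. Likewise $A(x')\leq A_r$. Hence $v:=x\oplus x'\oplus x''$ satisfies
\[
\arg(A,v)\supset\arg(A,x)\cup\{r\}\enspace,\qquad \arg(B,v)\supset\arg(B,x')\cup\{r\}\enspace ,
\]
and so $v\in Q_{S\cup\{A,B\}}$. By Lemma~\ref{lem-lift}(i), $v$ is a maximum of translates of valuations of vertices of $F_{S\cup\{A,B\}}$. One of these translates $w$ satisfies $w\leq v$ and $w_r=v_r$. Therefore $r\in\arg(A,w)\cap\arg(B,w)$.
\end{proof}

\section{The upper bound for polyhedra of dimension four}\label{sec-upper}

Throughout this section $d=5$. Two rows $A,B$ are \emph{adjacent} if $F_{AB}\neq\emptyset$, or equivalently if $Q_{AB}\neq\emptyset$. An adjacent pair is \emph{clean} if $A$ and $B$ have different heads at every vertex of $F_{AB}$.

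\begin{lemma}\label{lem-clean}
The number of extreme rays of $\sC$ is at most the number of clean pairs plus $O(p)$.
\end{lemma}

\begin{proof}
Call a vertex of $P$ exceptional if it has a zero coordinate or at most two distinct heads. We first show that there are $O(p)$ exceptional vertices. Those with a zero coordinate lie in at most five $3$-polytopes, each with at most $p+4$ facets, so there are $O(p)$ of them.

For the others, fix a directed spanning tree of the five columns with at most two distinct heads. Let $x,x'$ be the valuations of two distinct vertices having this tree, and put $z:=x'-x$. By Lemma~\ref{lem-lift}(iii), $x$ and $x'$ do not saturate the same rows, so $z$ is not constant. Let $c\to h$ be an arc such that $z_c=\max z$, and let $A$ be the row giving this arc at $x$. If $z_h<z_c$, then $\arg(A,x')=\{c\}$, which is impossible since $c$ is negative for $A$. Every column is the head or the tail of some arc, so $z$ attains its maximum at a head. Exchanging $x$ and $x'$, it also attains its minimum at a head. Thus there are exactly two heads $r,r'$, and $\{z_r,z_{r'}\}=\{\max z,\min z\}$.

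Sort the vertices having this tree according to $x_r-x_{r'}$. Along this list, for each of the four arcs $c\to h$, the quantity $x_h-x_c$ is monotone. It equals $A_c-A_h$ for some row $A$, so it takes at most $p$ values. These four quantities determine the vertex, so the list has at most $4p$ terms. This proves the claim on exceptional vertices.

A simple $4$-polytope with $f_i$ faces of dimension $i$ satisfies $f_0=f_2-f_3$. So the number of vertices of $P$ is at most the number of adjacent pairs plus $5p+10$. Every adjacent pair which is not clean shares a head at some vertex. Exceptional vertices account for $O(p)$ such pairs. Any other vertex has four arcs and at least three distinct heads, so it accounts for at most one pair. Hence, up to $O(p)$, there are at least as many vertices with a repeated head as adjacent pairs which are not clean. We conclude by Lemma~\ref{lem-lift}(iv).
\end{proof}

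We next arrange the rows in sequences which resemble the signed cyclic systems of~\cite{AGK}.

\begin{definition}
A \emph{chain} is a sequence of rows $A^1,\dots,A^L$ having the same signs, together with a linear order $\prec$ on the columns along which all the vectors $A^{i+1}-A^i$ are increasing.
\end{definition}

By~\eqref{e-exchange}, in a chain we have
\begin{equation}\label{e-monge}
i<i',\ j\in\arg(A^i,x),\ j'\in\arg(A^{i'},x)\implies j\preceq j'\enspace .
\end{equation}
Any set of more than $32L^{60}$ rows contains a chain of length $L$, by the standard proof of the Erd\H{o}s--Szekeres theorem. Indeed, for each of the $60$ orders in which column $0$ precedes column $1$, the relation ``$B-A$ is increasing'' is a strict partial order on the rows, and any two rows are comparable for one of these relations. So a row is determined by its signs and by the lengths of the longest chains ending at it for these $60$ orders.

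We may therefore partition all but at most $32L^{60}$ rows into chains of length $L$. We fix such a partition; the value of $L$ is chosen at the end of the section.

The \emph{type} of a pair $(A,B)$ is the ranking of the five columns by decreasing entries of $A-B$. Let $T(A,B)$ be the set of the three highest ranked columns, and let $H(A,B)$ consist of those columns of $T(A,B)$ which are positive for $A$. The sets $T(A,B)$ and $T(B,A)$ cover all columns, and they share only the column ranked third.

Given two different chains $(A^i)$ and $(B^k)$, we view the pair $(A^i,B^k)$ as the position $(i,k)$ of an $L\times L$ grid. The pair is \emph{stable} if its eight neighbouring positions exist and have the same type as it does. Along a horizontal or vertical line of the grid, the difference of any two entries of $A^i-B^k$ is monotone, so the type changes at most ten times. Hence all but $O(L)$ positions of the grid are stable.

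\begin{lemma}\label{lem-triple}
Let $(A^i,B^k)$ be stable and adjacent, and write $T(A^i,B^k)=\{l,c,r\}$, where $l\prec c\prec r$ in the order of the chain of $A^i$. Then $c$ is negative and $l,r$ are positive for $A^i$. Moreover, for all $x\in Q_{A^iB^k}$,
\[
l\in\arg(A^{i-1},x)\enspace,\qquad c\in\arg(A^i,x)\enspace,\qquad r\in\arg(A^{i+1},x)\enspace .
\]
\end{lemma}

\begin{proof}
Let $x\in Q_{A^iB^k}$. Pick a positive column in $\arg(A^{i-1},x)$, a negative one in $\arg(A^i,x)$, and a positive one in $\arg(A^{i+1},x)$. By~\eqref{e-monge} they form an increasing sequence, which is strictly increasing because the signs alternate. Pick three distinct columns for $B^{k-1},B^k,B^{k+1}$ in the same way. By~\eqref{e-exchange} and stability, each of the first three columns is ranked at least as high in $A^i-B^k$ as each of the last three. So the first three form $T(A^i,B^k)$.
\end{proof}

\begin{lemma}\label{lem-disjoint}
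In the grid of two chains, all but $O(L)$ of the stable clean pairs $(A,B)$ satisfy $H(A,B)\cap H(B,A)=\emptyset$.
\end{lemma}

\begin{proof}
The intersection is non-empty only if the column $r$ ranked third is positive for both chains. Fix a type with this property. Let $T$ and $T'$ be its three highest and its three lowest columns, and let $X$ be the set of stable adjacent positions of this type, which we may assume non-empty. By Lemma~\ref{lem-triple}, $r$ is the first or the last element of $T$ in the order of the first chain, and likewise for $T'$ and the second chain. A chain may be reversed together with its order, so we assume that $r$ is last in both cases.

Let $(i,k),(i',k')\in X$ with $i<i'$ and $k\leq k'$, and let $x\in Q_{A^iB^k}$. We claim that $r\in\arg(A^{i'},x)$. By Lemma~\ref{lem-triple} and~\eqref{e-monge}, some $j\in\arg(A^{i'},x)$ is equal to $r$ or comes after $r$ in the order of the first chain. Hence $j\in T'$. In the same way, some $j'\in\arg(B^{k'+1},x)$ belongs to $T$. The position $(i',k'+1)$ has the fixed type by stability, so by~\eqref{e-exchange} $j$ is ranked at least as high as $j'$. Thus $j=j'=r$, which proves the claim. Symmetrically, $r\in\arg(B^{k'},x)$ if $i\leq i'$ and $k<k'$.

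Suppose now that $(i',k')\in X$ is preceded by an element of $X$ on its horizontal line, by one on its vertical line, and by one of the form $(i'-s,k'-s)$. The claim provides the three vectors required by Lemma~\ref{lem-corner} with $S=\emptyset$, so $(A^{i'},B^{k'})$ is not clean. Fewer than $4L$ elements of $X$ lack one of these predecessors, and there are $120$ types.
\end{proof}

Let $\Gamma$ be the graph on the rows in which $A$ and $B$ are joined if they lie in different chains, form a stable adjacent pair, and satisfy $H(A,B)\cap H(B,A)=\emptyset$. There are at most $(p/L)^2$ grids, and $O(pL^{60})$ pairs of rows belong to no grid. So Lemmas~\ref{lem-clean} and~\ref{lem-disjoint} give
\begin{equation}\label{e-graph}
N(p,5)\leq e(\Gamma)+O(pL^{60}+p^2/L)\enspace ,
\end{equation}
where $e(\Gamma)$ is the number of edges of $\Gamma$.

\begin{prop}\label{prop-clique}
Every clique of $\Gamma$ has at most $13$ elements.
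\end{prop}

\begin{proof}
Fix a clique with at least three elements; all the rows considered below belong to it. Let $A,B,D$ be distinct. Take $x\in Q_{AB}$ and a column $j\in\arg(D,x)$ which is positive for $D$. Lemma~\ref{lem-triple}, \eqref{e-exchange}, and the stability of $(D,A)$ and $(D,B)$ show that
\begin{equation}\label{e-feasible}
(D-A)_j\geq\max_{k\in T(A,B)}(D-A)_k\enspace,\qquad
(D-B)_j\geq\max_{k\in T(B,A)}(D-B)_k\enspace .
\end{equation}
In particular $j\in H(D,A)\cap H(D,B)$. So, for a fixed row $D$, the two-element sets $H(D,\cdot)$ intersect pairwise. Either they have a common column, and we call $D$ a \emph{star}, or they are the three pairs contained in a set of three columns, and we call $D$ a \emph{triangle}. Two stars $A,B$ cannot have the same common column, since $H(A,B)\cap H(B,A)=\emptyset$. Hence there are at most five stars, and it remains to show that there are at most eight triangles.

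Let $A$ be a triangle on the columns $u\prec v\prec w$, in the order of its chain. By Lemma~\ref{lem-triple}, the sets $T(A,\cdot)$ contain a negative column between $u$ and $v$, and another one between $v$ and $w$. So $A$ has exactly three positive columns, and the sets $T(A,\cdot)$ cover all five columns. If $D\neq A$, the highest column of $D-A$ therefore lies in some $T(A,B)$, and $B\neq D$ because this column is the lowest one of $A-D$. By~\eqref{e-feasible}, we obtain:
\begin{equation}\label{e-apex}
\text{if $A$ is a triangle and $D\neq A$, then the highest column of $D-A$ is positive for $D$.}
\end{equation}

Two triangles $A,B$ have different sets of positive columns, because $H(A,B)\cup H(B,A)$ has four elements. Assume that there are at least nine triangles. Then at most one of the ten triples of columns fails to be the positive set of a triangle. So there is a column, say $0$, such that all six triples containing it occur. We only use these six triangles from now on.

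For two of them, $0$ belongs to exactly one of $H(A,B)$ and $H(B,A)$. Say that $A$ \emph{beats} $B$ in the first case. Then $0\notin T(B,A)$, so at most one column is ranked above $0$ in $A-B$. If $A$ beat $B$, $B$ beat $D$ and $D$ beat $A$, one of the four other columns would be ranked below $0$ in each of $A-B$, $B-D$ and $D-A$. This is impossible, as these vectors add up to zero. The relation is thus transitive, and some row $B$ is beaten by the five others.

Rename the columns $1,\dots,4$ so that $B$ has positive set $\{0,1,2\}$, and let $A$ have positive set $\{0,3,4\}$. Since $A$ beats $B$, we may assume that $H(A,B)=\{0,3\}$ and that $T(A,B)=\{0,1,3\}$. Hence
\[
(A-B)_1>(A-B)_4\enspace .
\]
Let $D$ have positive set $\{0,1,3\}$. The sets $H(D,A)$ and $H(A,D)$ partition $\{0,1,3,4\}$, so that $1\in H(D,A)$ and $4\in H(A,D)$. Hence
\[
(D-A)_1>(D-A)_4\enspace .
\]
Adding these inequalities, we see that $4$ is ranked above $1$ in $B-D$. On the other hand, $D$ beats $B$, so $H(B,D)=\{1,2\}$. Column $1$ is positive for $D$ and is not in $H(D,B)$, so it is not in $T(D,B)$. It is thus one of the two highest columns of $B-D$. The highest column of $B-D$ must then be $4$, which is negative for $B$. Since $D$ is a triangle, this contradicts~\eqref{e-apex}.
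\end{proof}

By Tur\'an's theorem, a graph on $p$ vertices without a clique of size $14$ has at most $(1-\frac1{13})\frac{p^2}{2}=\frac{6}{13}p^2$ edges. Taking $L=\floor{p^{1/61}}$ in~\eqref{e-graph} gives the upper bound of Theorem~\ref{th-five}.

\section{An extremal configuration of thirteen half-spaces}\label{sec-thirteen}

We first explain how a finite configuration yields cones with many extreme rays. Let $d=2m+1$, and consider a family of rows, each equipped with its own linear order on the columns. General position is no longer assumed.

\begin{definition}
A set $S$ of $m$ rows of the family is \emph{admissible} if there is a vector $x\in\R^d$ such that:
\begin{enumerate}[(a)]
\item for $A\in S$, the set $\arg(A,x)$ consists of two positive columns and of one negative column lying between them in the order of $A$;
\item these $m$ triples form a connected hypergraph on the $d$ columns, and their $m$ pairs of positive columns are pairwise disjoint;
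\item for $A\notin S$, all columns of $\arg(A,x)$ are positive.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem-blowup}
If a family of $K$ rows has $a$ admissible subsets, then for all $n\geq 2$ there is a cone of $\rmax^{2m+1}$, defined by $nK$ half-spaces, which has at least $a(n-1)^m$ extreme rays with finite entries.
\end{lemma}

\begin{proof}
Let $v^A_j$ be the position of column $j$ in the order of $A$. Replace every row $A$ by the rows $A^i:=A+i\eta v^A$, $1\leq i\leq n$, with the signs of $A$, where $\eta>0$ is small.

Let $S$ be admissible, with vector $x$. For each $A\in S$, with triple $l\prec c\prec r$, choose an index $i=i_A\in\{1,\dots,n-1\}$ and impose the equations
\[
A^i_l+x'_l=A^i_c+x'_c\enspace,\qquad A^{i+1}_r+x'_r=A^{i+1}_c+x'_c\enspace .
\]
By (b), the $2m$ arcs $c\to l$ and $c\to r$ form a spanning tree of the columns. So these equations have a solution $x'=x+O(\eta)$. For small $\eta$, we have $\arg(A^k,x')\subset\arg(A,x)$ for all $A$ and $k$. In view of (c), $x'$ satisfies the copies of the rows outside $S$ without saturating them. For $A\in S$, the set $\arg(A^k,x')$ equals $\{l\}$, $\{l,c\}$, $\{c,r\}$ or $\{r\}$, according as $k<i$, $k=i$, $k=i+1$ or $k>i+1$. Hence $x'$ belongs to the cone, and the rows that it saturates determine $S$ and the indices $i_A$.

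It remains to see that $x'$ is extreme. The arcs of the tree have distinct heads, so every column is reached by a directed path from the unique column $s$ which is not a head. Let $x'=w\oplus w'$ with $w,w'$ in the cone, and assume that $w_s=x'_s$. Consider an arc $c\to h$ with $w_c=x'_c$. The row giving this arc attains its maximum at $x'$ only in the columns $c$ and $h$. Since $w\leq x'$ satisfies this row, we get $w_h=x'_h$. By induction, $w=x'$.
\end{proof}

\begin{prop}\label{prop-thirteen}
For $d=5$, there is a family of $13$ rows in which all $78$ pairs are admissible.
\end{prop}

\begin{proof}
The rows are divided into four groups, and have the form $\lambda V+u$. Here $\lambda$ is a large real number, the vector $V$ depends only on the group, and $u$ depends on the row. They are given in Table~\ref{tab-rows}. In all tables, a bar marks a negative column.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
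\text{group}&V&\text{row}&u&\text{order and signs}\\ \hline
\mathrm{I}&(0,-4,-1,0,1)&1&(0,0,2,4,0)&3\,\bar0\,4\,1\,2\\
&&2&(0,1,4,3,2)&3\,\bar0\,4\,\bar1\,2\\
&&3&(0,4,1,2,3)&4\,\bar0\,3\,\bar2\,1\\
&&4&(0,2,0,0,4)&4\,\bar0\,3\,2\,1\\ \hline
\mathrm{II}&(0,0,0,0,0)&5&(-5,2,1,0,0)&2\,0\,4\,\bar3\,1\\
&&6&(1,1,8,0,7)&2\,\bar0\,4\,\bar3\,1\\
&&7&(2,0,0,0,8)&0\,\bar2\,1\,\bar3\,4\\ \hline
\mathrm{III}&(0,-2,0,-1,-3)&8&(8,0,0,1,0)&0\,\bar2\,1\,\bar4\,3\\
&&9&(0,1,8,0,0)&2\,\bar0\,3\,\bar4\,1\\ \hline
\mathrm{IV}&(0,-3,1,-4,-5)&10&(4,0,0,0,2)&0\,\bar1\,2\,3\,4\\
&&11&(3,0,2,1,4)&0\,\bar1\,2\,\bar3\,4\\
&&12&(2,0,3,4,1)&2\,\bar1\,0\,\bar4\,3\\
&&13&(0,0,4,2,0)&2\,\bar1\,0\,4\,3
\end{array}
\]
\caption{The thirteen rows. The columns are numbered $0,\dots,4$.}\label{tab-rows}
\end{table}

For each pair of rows we use a vector $x=\lambda X+\xi$, where $X$ depends only on the two groups and $\xi$ does not depend on $\lambda$. Call a column \emph{active} for a group if it maximizes $V+X$. For large $\lambda$, the set $\arg(\lambda V+u,x)$ consists of the columns maximizing $u+\xi$ among the active ones. Table~\ref{tab-macro} lists $X$ and the active columns.

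\begin{table}[ht]
\[
\begin{array}{c|c|cccc}
\text{groups of the pair}&X&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
\mathrm{I,I}&(0,4,1,0,-1)&\text{all}&1&1&2\\
\mathrm{II,II}&(0,0,0,0,0)&4&\text{all}&02&2\\
\mathrm{III,III}&(0,2,0,1,3)&4&4&\text{all}&2\\
\mathrm{IV,IV}&(0,3,-1,4,5)&4&4&3&\text{all}\\
\mathrm{I,II}&(0,0,0,0,-1)&034&0123&02&2\\ \hline
\mathrm{I,III}&(0,2,0,0,-1)&034&1&012&2\\
\mathrm{I,IV}&(0,3,-1,0,-1)&034&1&1&012\\
\mathrm{II,III}&(0,1,0,1,1)&4&134&023&2\\
\mathrm{II,IV}&(0,3,-1,3,3)&4&134&3&012\\
\mathrm{III,IV}&(0,3,-1,2,4)&4&4&134&012
\end{array}
\]
\caption{The active columns of each group.}\label{tab-macro}
\end{table}

Consider first a group containing no row of the pair. If it has a single active column, this column is positive for all its rows. The only other case is that of group III with active columns $0$ and $2$. There, provided that
\begin{equation}\label{e-gap}
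|\xi_0-\xi_2|<8\enspace ,
\end{equation}
row $8$ attains its maximum only in column $0$, and row $9$ only in column $2$. So (c) holds for all these rows, subject to~\eqref{e-gap} in the cases II,II and I,II.

Consider next the last five lines of Table~\ref{tab-macro}. The two groups of the pair have three active columns each. These triples share one column, which is negative for all rows of one of the two groups. Choose $\xi$ so that, for each row of the pair, $u+\xi$ is constant on its triple. Then (a) is read from Table~\ref{tab-rows}, and (b) follows. Condition (c) for another row $u'$ of the same group as $u$ means that $u'-u$, restricted to the triple, is maximal only at columns positive for $u'$. In groups I, II and IV this holds because all vectors $u$ vanish at the negative column of the triple, while their entries in the two positive columns are strictly ordered in opposite ways. In group III, the difference of rows $8$ and $9$ is $(8,-1,-8,1,0)$. On each of the three triples, its maximum is at column $0$ or $3$ and its minimum is at column $2$ or $1$, as required.

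In the cases I,I, II,II, III,III and I,II, the vector $\xi$ is given in Table~\ref{tab-micro}, together with the resulting sets $\arg(\cdot,x)$. Each triple is written in the order of its row. In the last three lines, $i$ is any row of group I, and its vector $u$ defines $\theta:=u_3\in[0,4]$ and $\theta':=u_3-u_4$. Then $u+\xi$ is constant on $\{0,3,4\}$, so row $i$ has the positive pair $\{3,4\}$, and the other rows of group I satisfy (c) by the previous paragraph. Conditions (a), (b), (c), and~\eqref{e-gap} where needed, are now visible in the table.

\begin{table}[ht]
\[
\begin{array}{c|c|cccc}
\text{pair}&\xi&\text{row }1&\text{row }2&\text{row }3&\text{row }4\\ \hline
1,2&(0,0,-3,-4,-1)&3\bar01&4\bar12&1&4\\
1,3&(0,-4,-2,-4,-3)&3\bar02&2&4\bar01&4\\
1,4&(0,-2,-2,-4,-4)&3\bar02&2&1&4\bar01\\
2,3&(0,-4,-4,-3,-3)&3&3\bar02&4\bar01&4\\
2,4&(0,-2,-4,-3,-4)&3&3\bar02&1&4\bar01\\
3,4&(0,-3,0,-1,-4)&3&2&3\bar21&4\bar02\\ \hline\hline
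&&\text{row }8&\text{row }9&&\\ \hline
8,9&(-8,-1,-8,-1,0)&0\bar43&2\bar41&&\\ \hline\hline
&&\text{row }5&\text{row }6&\text{row }7&\\ \hline
5,6&(5,-2,-2,0,-1)&0\bar31&2\bar04&04&\\
5,7&(-2,-2,-1,0,-8)&2\bar31&2&0\bar34&\\
6,7&(-2,-1,-8,0,-8)&1&2\bar31&0\bar34&\\
i,5&(\theta,-2,-1,0,\theta')&2\bar31&2&0&\\
i,6&(\theta,\theta,\theta-7,0,\theta')&1&2\bar01&0&\\
i,7&(\theta,\theta+2,\theta+2,0,\theta')&1&2&0\bar21&
\end{array}
\]
\caption{The remaining pairs and the sets $\arg(\cdot,x)$.}\label{tab-micro}
\end{table}

Finally, the vectors $u$, the orders and the signs of group IV are obtained from those of group I by renaming the columns $0,1,2,3,4$ as $1,3,4,0,2$. So the case IV,IV follows from the case I,I.
\end{proof}

Since $N(p,d)$ is non-decreasing in $p$, Lemma~\ref{lem-blowup} and Proposition~\ref{prop-thirteen} give, for $p\geq 26$,
\[
N(p,5)\geq 78\,(\floor{p/13}-1)^2=\tfrac{6}{13}\,p^2-O(p)\enspace .
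\]
Theorem~\ref{th-five} is proved.

\section{Upper and lower estimates in arbitrary dimension}\label{sec-estimates}

Fix $d\geq 5$, and let $m:=\floor{(d-1)/2}\geq 2$. Put $\kappa:=1$ if $d$ is odd and $\kappa:=2$ if $d$ is even, so that
\[
U(p+d,d-1)=\kappa\binom{p}{m}+O(p^{m-1})\enspace .
\]
Theorem~\ref{th-all} follows from the next two propositions. By Ramsey's theorem, there is an integer $R$ such that every colouring with $d$ colours of the triples of an $R$-element set contains four elements all of whose triples have the same colour.

\begin{prop}\label{prop-gap}
We have $N(p,d)\leq(1-\varepsilon_d)\,U(p+d,d-1)+O(p^{m-1})$, where
\[
\varepsilon_d^{-1}:=2\binom{d-1}{m}\binom{R+m-2}{m}\enspace .
\]
\end{prop}

\begin{proof}
We use the setting of Section~\ref{sec-lift}. Call a set $S$ of $m$ rows \emph{deficient} if $F_S$ is empty or has a vertex with a repeated head.

We claim that any $R+m-2$ rows contain a deficient set. Suppose not. Let $S_0$ consist of $m-2$ of these rows, and denote the others by $A^1,\dots,A^R$. For $i<k$, choose $x^{ik}\in Q_{S_0\cup\{A^i,A^k\}}$. Colour each triple $i<j<k$ by a positive column of $\arg(A^j,x^{ik})$. There are indices $i<j<j'<k$ whose four triples have the same colour $r$. Apply Lemma~\ref{lem-corner} with
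\[
S=S_0,\quad A=A^j,\quad B=A^{j'},\quad x=x^{jk},\quad x'=x^{ij'},\quad x''=x^{ik}\enspace .
\]
It shows that $S_0\cup\{A^j,A^{j'}\}$ is deficient, a contradiction.

Let $a$ and $b$ be the numbers of deficient sets with $F_S$ empty and non-empty, respectively. By the claim and double counting, $a+b\geq\binom pm/\binom{R+m-2}{m}$ for $p\geq R+m-2$.

Let $(h_0,\dots,h_{d-1})$ be the $h$-vector of the simple polytope $P$. The number of vertices of $P$ is $\sum_k h_k$, we have $h_k=h_{d-1-k}\geq 0$, and $h_k$ is at most the number of faces of codimension $k$; see~\cite[Chapter~8]{ziegler}. Thus $h_k=O(p^{m-1})$ for $k<m$, and $h_m\leq\binom pm-a+O(p^{m-1})$. Moreover, a vertex lies in at most $\binom{d-1}{m}$ faces of codimension $m$, so at least $b/\binom{d-1}{m}$ vertices have a repeated head. By Lemma~\ref{lem-lift}(iv),
\[
N(p,d)\leq\kappa\Big(\binom pm-a\Big)-b\Big/\binom{d-1}{m}+O(p^{m-1})\enspace ,
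\]
and the result follows from the bound on $a+b$.
\end{proof}

\begin{prop}\label{prop-lower}
For $K\geq m$ and $n\geq 2$, we have $N(nK,d)\geq\kappa\,2^{1-m}\binom Km(n-1)^m$.
\end{prop}

\begin{proof}
Assume first that $d=2m+1$. Split the columns into the blocks $J_0:=\{0\}$ and $J_j:=\{2j-1,2j\}$, $1\leq j\leq m$. We define rows numbered $i=1,\dots,K$. Row $i$ has exactly one positive column $\pi(i,j)$ in each block $J_j$. Its entry is $\lambda ij$ in this column and, for $j\geq 1$, it is $\lambda ij-i$ in the negative column of $J_j$. Here $\lambda$ is large. The order of row $i$ lists the blocks $J_0,\dots,J_m$ in turn, the negative column of a block coming before the positive one.

We claim that a set of rows $i_1<\dots<i_m$ is admissible as soon as
\begin{equation}\label{e-differ}
\pi(i_j,j)\neq\pi(i_{j+1},j)\enspace,\qquad 1\leq j<m\enspace .
\end{equation}
Define $x$ block by block, starting with $x_0=0$, so that the terms of row $i_j$ at $x$ are equal in the three columns of $\{\pi(i_j,j-1)\}\cup J_j$. The terms of any row $i$ in the block $J_j$ are then $\lambda\sum_{k\leq j}(i-i_k)$ plus quantities independent of $\lambda$. So, for large $\lambda$, row $i_j$ attains its maximum only within $J_{j-1}\cup J_j$. Any other row $i$ attains it only within $J_j$, where $j$ is the number of indices $i_k$ smaller than $i$.

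In a block $J_j$ with $j\geq 1$, the positive term of row $i$ exceeds its negative term by $i-i_j$ or by $i+i_j$, which is positive when $i>i_j$. This gives (c). It also shows that the maximum of row $i_j$ is attained exactly on $\{\pi(i_j,j-1)\}\cup J_j$, which gives (a). These triples form a connected hypergraph, and their positive pairs $\{\pi(i_j,j-1),\pi(i_j,j)\}$ are disjoint by~\eqref{e-differ}. This proves the claim.

If the columns $\pi(i,j)\in J_j$ are chosen independently and uniformly, then~\eqref{e-differ} has probability $2^{1-m}$. So some choice has at least $2^{1-m}\binom Km$ admissible sets, and Lemma~\ref{lem-blowup} applies.

For $d=2m+2$, introduce a new variable $x'_0$ and replace $x_0$ by $\max(x_0,x'_0)$ in all the inequalities just obtained. Every extreme vector with finite entries gives two extreme rays of the new cone, one with $x'_0=-\infty$ and one with $x_0=-\infty$.
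\end{proof}

Taking $K=n=\floor{\sqrt p}$ yields the lower estimate of Theorem~\ref{th-all}.

\begin{remark}
Duplicating a variable in the cones of Section~\ref{sec-thirteen} shows that, for $d=6$, the lower estimate $1/2$ of Theorem~\ref{th-all} can be replaced by $12/13$.
\end{remark}

\begin{remark}
We do not know whether the error term in Theorem~\ref{th-five} is $O(p)$. For $d\geq 6$, we have not shown that $N(p,d)/U(p+d,d-1)$ has a limit as $p\to\infty$. The constant $\varepsilon_d$ is very small, and our arguments leave open whether the upper limit of this ratio decays exponentially with $d$.
\end{remark}

\end{document}
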